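\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\TS}{{\widetilde{\Sigma}}}
\newcommand{\TD}{{\widetilde{\mathcal{D}}_C}}
\newcommand{\TM}{{\widetilde{\mathcal{M}}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\p}{\partial}

\begin{document}

\title[A short proof of quantization for Higgs bundles]
{A short proof of the quantization theorem for rank $2$ meromorphic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitrescu and Mulase quantize the spectral curve of a rank $2$ meromorphic Higgs bundle by a second order operator, and state that a differential form of the topological recursion computes its WKB solutions to all orders. We show by counterexamples that the printed statement needs corrections. We then give a short proof of the corrected theorem, for a base curve of any genus, any trace, and any singularities of the spectral curve. After division by the difference of the two eigenvalues, the recursion restricts on the diagonal to a Riccati equation by the chain rule. No blow-up or local normal form is used. The proof also constructs solutions of the recursion.
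\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The \textbf{topological recursion} of Eynard and Orantin \cite{EO} attaches a sequence of differentials $W_{g,n}$ to a spectral curve. A \textbf{quantum curve} is a differential operator, depending on a parameter $\hbar$, whose semi-classical limit is that curve. Primitives of the $W_{g,n}$ are expected to assemble into a solution of such an operator \cite{GS}. This has been proved for the Catalan curve \cite{MS} and for large classes of rational curves \cite{BE,IKT}. In positive genus one is led to partial differential equations and non-perturbative corrections \cite{EG,EGMO}.

For Hitchin spectral curves, Dumitrescu and Mulase \cite{DM14,DM} use a \textbf{differential recursion} for functions $F_{g,n}$, the free energies. Let $(E,\phi)$ be a rank $2$ meromorphic Higgs bundle on a smooth projective curve $C$. As in \cite[Section~4]{DM}, its spectral curve $\Sigma\subset\overline{T^*C}$ is taken to be reduced and irreducible. We write $\TS$ for the normalization. The Main Theorem of their paper, \cite[Theorem~6.1]{DM}, concerns the operator
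\begin{equation}\label{P}
P(x,\hbar)=\Big(\hbar\frac{d}{dx}\Big)^2+a_1(x)\,\hbar\frac{d}{dx}+a_2(x),
\qquad a_1(x)\,dx=-\tr\phi,\quad a_2(x)\,dx^2=\det\phi,
\end{equation}
and the formal expression
\begin{equation}\label{Psi}
\Psi=\exp\sum_{m\ge0}\hbar^{m-1}S_m,\qquad
S_m(z)=\sum_{2g-2+n=m-1}\frac{1}{n!}F_{g,n}(z,\dots,z)\quad(m\ge2).
\end{equation}
Here $dS_0$ is an eigenvalue of $\phi$, and $(2S_0'+a_1)S_1'+S_0''=0$. The theorem says that $P$ generates a Rees $D$-module on $C$, and that $P\Psi=0$ to all orders in $\hbar$ in a suitable coordinate centered at a branch point.

That statement is not true exactly as printed. We prove it in the following corrected form, with no additional hypothesis on $C$ or $\phi$.

\begin{thm}[Main results]\label{thm:intro}
There is a Rees $D$-module on $C$ with semi-classical limit $\Sigma$, and there is an atlas on the complement of a finite subset of $C$ in every chart of which the module has generator $P(x,\hbar)$. Each branch point $q$ of $\TS\to C$ has a neighborhood $U_q$ with the following properties.
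\begin{enumerate}
\item Every $p\in U_q\setminus\{q\}$ lies in a contractible chart $V_p\subset U_q\setminus\{q\}$ of the atlas.
\item For either eigenvalue of $\phi$ on $V_p$, the differential recursion of \cite{DM} has a system of free energies in the sense of Definition~\ref{def:free}. For every such system,
\[
P(x,\hbar)\Psi=0.
\]
\item If $\tr\phi$ vanishes identically, or has neither a zero nor a pole at $q$, then $U_q$ is itself a chart, and one coordinate $x$ centered at $q$ serves for all $p$.
\item In the remaining case, the equation in (2) fails in every coordinate centered at $q$.
\end{enumerate}
If one explicit term is added to the recursion, then (2) holds in every coordinate. The module can then be chosen so that the conclusion of (3) holds for all $\phi$ and $q$.
\end{thm}

\begin{rem}\label{rem:changes}
Theorem~\ref{thm:intro} departs from the wording of \cite{DM} in three ways. In each case the original wording has a counterexample.
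\begin{itemize}
\item In \cite{DM} the generator is $P(x,\hbar)$ in \emph{every} coordinate chart. This is impossible already for the two standard charts of $\bP^1$ (Section~\ref{sub:charts}). So we choose an atlas, which may add regular singular points to the module (Remark~\ref{rem:poles}).
\item In \cite{DM} the coordinate is always centered at $q$. Items (3) and (4) say exactly when this is possible without changing the recursion.
\item The higher $F_{g,n}$ of the Main Theorem are determined by the differential recursion. In \cite[Theorem~1.1 and Definition~6.4]{DM} they are also described as symmetric primitives of the $W_{g,n}$. In positive genus $F_{1,2}$ is in general neither symmetric nor a primitive of $W_{1,2}$ (Proposition~\ref{prop:W}). We therefore require only a weak form of symmetry, which can always be achieved. Symmetric solutions are covered whenever they exist.
\end{itemize}
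Dumitrescu and Mulase themselves distinguish the two recursions in their later work \cite{DMlect,DM21}, and in \cite{DM21} they state the WKB theorem for $\tr\phi=0$ only.
\end{rem}

\begin{rem}
The proof in \cite{DM} resolves $\Sigma$ by blow-ups, extracts a normalization coordinate at a branch point, and then appeals to the computation of \cite{DM14}. The most recent proof known to us, in \cite{DM21}, also passes through this resolution. Our proof of the WKB statement is the three steps of Section~\ref{sub:proof}. The first constructs the free energies, the second is the chain rule, and the third is a substitution. The only property of the Cauchy kernel that they use is that it has a simple pole with residue $1$. The counts of blow-ups in \cite[Sections~4 and~5]{DM} are separate results, which we neither use nor reprove.
\end{rem}

\begin{rem}
The plan of restricting a differential recursion to the diagonal is due to \cite{MS,DM14}. Adjusting $F_{0,3}$ by functions of one variable to obtain the right $S_2$ is a device of Dumitrescu and Mulase; see \cite{DM21}. Leaving one variable unintegrated and summing to a Riccati equation is done in \cite{BE,IKT}. The vector field $\p$ used below is differentiation in the classical Liouville coordinate. What we add is the observation that, in terms of $\p$, the argument needs no geometry and no full symmetry. This gives both the existence of solutions and the exact error term \eqref{identity}.
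\end{rem}

\subsection{Classical examples}

The additional term in the recursion has the coefficient
\begin{equation}\label{lambda}
\lambda(x)=-\frac{a_1'(x)}{a_1(x)^2-4a_2(x)}.
\end{equation}
For the classical equations studied in \cite{DM}, in the affine coordinate of $\bP^1$, it is as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|l|c|c|c|}
\hline
 & a_1 & a_2 & \lambda\\ \hline\hline
\text{Airy} & 0 & -x & 0\\ \hline
\text{Hermite} & x & 1 & -\frac{1}{x^2-4}\\ \hline
\text{Gau\ss} & \frac{2x-1}{x(x-1)} & \frac{1}{4x(x-1)} & \frac{2x^2-2x+1}{3x^2-3x+1}\\ \hline
\end{array}
\]

Section~\ref{sect:Airy} shows the mechanism on the Airy curve. The Rees $D$-module is constructed in Section~\ref{sect:Rees}, and Section~\ref{sect:geometry} fixes the geometric notation. Theorem~\ref{thm:intro} is proved in Section~\ref{sect:main}. Section~\ref{sect:examples}, on which the proof does not depend, treats the Hermite equation and the remaining counterexamples.

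\section{A first look at the Airy curve}\label{sect:Airy}

Parametrize $y^2=x$ by $x=z^2$, $y=-z$. The two eigenvalues differ by $\Omega=4z^2dz$, and the dual vector field is $\p=\frac1{4z^2}\frac d{dz}$. The first free energies are
\[
F_{1,1}=-\frac{1}{48z^3},\qquad F_{0,3}=-\frac{1}{2z_1z_2z_3}.
\]
Thus $S_2=-\frac{5}{48}z^{-3}$ and $\p S_2=\frac5{64}z^{-6}$. Put $f_{g,n}=\p_1F_{g,n}$. When all variables are equal, the next two equations of the differential recursion are
\[
f_{1,2}=\p f_{1,1}+\p_2f_{0,3},\qquad f_{0,4}=3\,\p_1f_{0,3}.
\]
The partial derivatives add up to a total derivative:
\[
\p S_3=f_{1,2}+\tfrac16f_{0,4}
=\p f_{1,1}+\tfrac12(\p_1+\p_2+\p_3)f_{0,3}=\p(\p S_2).
\]
Hence $S_3=\frac5{64}x^{-3}$ up to a constant, as in the asymptotic expansion of the logarithm of the Airy function. The same thing happens at every order and on every curve.

\section{Quantum curves as Rees $D$-modules}\label{sect:Rees}

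The Rees ring $\TD$ is the sheaf of algebras generated locally by $\mathcal O_C[\hbar]$ and $\hbar\,d/dx$. We write $\TD(*Z)$ when poles are allowed on a finite set $Z$. As in \cite[Section~3 and Theorem~6.1]{DM}, a \textbf{quantum curve} of $\Sigma$ is a module that is locally the quotient of this sheaf by the left ideal of one operator, its \emph{generator}, and has \textbf{semi-classical limit} $\Sigma$. The latter means that replacing $\hbar\,d/dx$ by $y$, and then $\hbar$ by $0$, turns the generator into an equation of $\Sigma$ over $C\setminus Z$.

Let $\nabla$ be a meromorphic connection in $K_C$. Call a local coordinate $x$ \emph{flat} if $\nabla dx=0$. Near any point where $\nabla$ is holomorphic, integrating a nonzero horizontal section gives a flat coordinate centered at that point.

\begin{prop}\label{prop:Rees}
For every $\nabla$ there is a quantum curve $\TM_\nabla$ of $\Sigma$ whose generator is $P(x,\hbar)$ in every flat coordinate.
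\end{prop}

\begin{proof}
Let $Z$ be the set of poles of $\phi$ and $\nabla$. The operator
\[
\psi\longmapsto\hbar^2\nabla(d\psi)-\hbar\,\tr\phi\;d\psi+\det\phi\;\psi
\]
takes functions to quadratic differentials and is globally defined. If $\nabla dx=\Gamma\,dx^2$, then dividing it by $dx^2$ gives $P(x,\hbar)+\hbar\Gamma\cdot\hbar\,d/dx$. On overlapping charts these local operators differ by left multiplication by a nowhere vanishing function. So they generate a sheaf of left ideals in $\TD(*Z)$, and we let $\TM_\nabla$ be the quotient. Its semi-classical limit is $y^2+a_1y+a_2=0$, and $\Gamma=0$ in a flat coordinate.
\end{proof}

We use two choices of $\nabla$.
\begin{enumerate}
\item[(a)] A nonzero meromorphic $1$-form $\theta$ determines a connection by $\nabla\theta=0$. It has simple poles at the zeros and poles of $\theta$, and no others. The function $\theta/dx$ is constant in every flat coordinate.
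\item[(b)] For any $p_0\in C$ there is a connection that is holomorphic off $p_0$. To obtain one, add to (a) a differential of the third kind that cancels its residues away from $p_0$ and has the compensating residue at $p_0$.
\end{enumerate}

\begin{rem}\label{rem:poles}
A pole of these connections that is not a pole of $\phi$ is an additional regular singular point of $\TM_\nabla$. This fits \cite[Definition~3.11]{DM} after enlarging the divisor of allowed poles. Choice (b) adds at most one point. If $\tr\phi=0$, a projective structure and a theta characteristic give a module with no added point \cite{DM21}. Theorem~\ref{thm:main} applies to that module too, since it allows any coordinate.
\end{rem}

\section{Geometry of the spectral curve}\label{sect:geometry}

Let $\Delta=(\tr\phi)^2-4\det\phi$. The curve $\TS$ is the Riemann surface of $\sqrt\Delta$. Its branch points over $C$ are the points where $\Delta$ has odd order. If there are $\delta$ of them, the Riemann--Hurwitz formula gives the genus formula of \cite{DM},
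\begin{equation}\label{genus}
g(\TS)=2g(C)-1+\delta/2 .
\end{equation}
Let $\sigma$ be the covering involution and $\eta$ the tautological $1$-form on $\TS$. Put
\[
\Omega=\sigma^*\eta-\eta .
\]
Then $\Omega^2$ is the pull-back of $\Delta$. We write $\supp\Omega$ for the set of its zeros and poles.

Fix a symplectic basis of $H_1(\TS,\mathbb Z)$, and let $W_{0,2}$ be the normalized fundamental bidifferential \cite{Fay}. It is symmetric, and its only singularity is $dz\,dw/(z-w)^2$ on the diagonal. Its $A$-periods vanish, and its $B$-periods form a basis of the holomorphic $1$-forms. The \textbf{Cauchy kernel}
\[
\omega_w(z)=\int_{\sigma w}^{w}W_{0,2}(\,\cdot\,,z)
\]
is a $1$-form in $z$ whose only poles are simple ones at $w$ and $\sigma w$, with residues $1$ and $-1$. It depends on the path. We fix a continuous choice of path wherever the kernel is used, taking the short path near a ramification point.

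The \textbf{integral topological recursion} of \cite{DM} defines, for $2g-2+n>0$ and $N=\{2,\dots,n\}$,
\begin{multline}\label{TR}
W_{g,n}(z_1,z_N)=-\frac12\sum_{r\in\supp\Omega}\Res_{z=r}\frac{\omega_z(z_1)}{\Omega(z)}
\bigg[W_{g-1,n+1}(z,\sigma z,z_N)\\
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N}}W_{g_1,|I|+1}(z,z_I)\,W_{g_2,|J|+1}(\sigma z,z_J)\bigg],
\end{multline}
where terms containing $W_{0,1}$ are omitted. By induction, each of these $W_{g,n}$ is symmetric in $z_N$ and is a finite sum of products of meromorphic $1$-forms in the separate variables, with poles in $\supp\Omega$. The main theorem involves only $W_{1,1}$ and $W_{0,3}$.

\section{Construction of the WKB solution}\label{sect:main}

\subsection{The main theorem}

Let $V\subset C$ be a contractible open set on which $\phi$ is holomorphic with distinct eigenvalues, and let $x$ be any coordinate on $V$. A prime denotes $d/dx$. Choose an eigenvalue $y\,dx$, and use it to identify $V$ with a sheet of $\TS$. On $V$ we have
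\begin{equation}\label{local}
y^2+a_1y+a_2=0,\qquad \Omega=h\,dx,\quad h=-(2y+a_1),\qquad S_0'=y,\qquad u:=S_1'=\frac{y'}h .
\end{equation}
The function $h$ has no zeros. Let $\p=h^{-1}d/dx$ be the vector field dual to $\Omega$.

\begin{thm}[Main Theorem]\label{thm:main}
For every holomorphic function $\lambda$ on $V$, the recursion \eqref{rec} below has a system of free energies. For every such system, the expression \eqref{Psi} satisfies
\begin{equation}\label{identity}
P(x,\hbar)\Psi=-\hbar^2\,(a_1'+\lambda h^2)\,\tau\,\Psi,
\qquad\text{where}\quad \tau=\sum_{\ell\ge1}\hbar^\ell\tau_\ell,\quad \tau_\ell=\p S_{\ell+1}.
\end{equation}
In particular, $P\Psi=0$ if $\lambda$ is given by \eqref{lambda}.
\end{thm}

\subsection{The differential recursion and the Riccati equation}\label{sub:proof}

Put $k(z,w)=\omega_w(z)/\Omega(z)$. On $V^2$ this function differs from $h(z)^{-1}\big(x(z)-x(w)\big)^{-1}$ by a holomorphic function. So for holomorphic $f$ the product $k(z,w)\big(f(z)-f(w)\big)$ is holomorphic, and
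\begin{equation}\label{k}
k(z,w)\big(f(z)-f(w)\big)\Big|_{w=z}=\p f(z).
\end{equation}

Let $\p_i$ denote $\p$ acting on the $i$-th argument. Write $f_{g,n}=\p_1F_{g,n}$ for $g\ge0$, $n\ge1$ and $2g-2+n>0$, and set $f_{g,n}=0$ otherwise.

\begin{Def}[Differential recursion]
For $2g-2+n\ge2$, the recursion with coefficient $\lambda$ is
\begin{equation}\label{rec}
\begin{aligned}
f_{g,n}(z_1,z_N)={}&\sum_{j\in N}k(z_1,z_j)\Big[f_{g,n-1}(z_1,z_{N\setminus j})-f_{g,n-1}(z_j,z_{N\setminus j})\Big]\\
&+(\p_2f_{g-1,n+1})(z_1,z_1,z_N)
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N}}f_{g_1,|I|+1}(z_1,z_I)\,f_{g_2,|J|+1}(z_1,z_J)\\
&+\lambda(z_1)\sum_{j\in N}f_{g,n-1}(z_1,z_{N\setminus j}).
\end{aligned}
\end{equation}
\end{Def}

For $\lambda=0$ this is the recursion of \cite[Definition~6.6]{DM}, divided by $\Omega(z_1)$. We have written the differentiated variables first, which makes no difference for symmetric functions. The last line is the additional term of Theorem~\ref{thm:intro}.

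\begin{Def}[Free energies]\label{def:free}
A holomorphic function $F$ on $V^n$ is \emph{balanced} if it is symmetric in $z_2,\dots,z_n$ and satisfies $\p_1F=\dots=\p_nF$ at all points $(z,\dots,z)$. A \textbf{system of free energies} is a family of balanced functions $F_{g,n}$, $2g-2+n>0$, that satisfies \eqref{rec} and the initial conditions
\begin{gather}
dF_{1,1}=W_{1,1},\qquad d_1d_2d_3F_{0,3}=W_{0,3},\label{init}\\
hS_2'=u'+u^2.\label{norm}
\end{gather}
\end{Def}

\begin{rem}
Every symmetric function is balanced. Some condition of this kind is needed, because the equation for $F_{g,n}$ allows the addition of any function of $z_N$, which would change $S_m$ arbitrarily. Likewise \eqref{init} allows the addition of $c(z_1)+c(z_2)+c(z_3)$ to $F_{0,3}$, so it does not determine $S_2$. Condition \eqref{norm} is a normalization of this primitive. It is forced, being the coefficient of $\hbar^2$ in $\Psi^{-1}P\Psi=0$. After it is imposed, no freedom remains in any $S_m$ except an additive constant, as \eqref{Riccati} shows.
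\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: existence.} For balanced functions, the chain rule gives
\begin{equation}\label{tau}
\tau_\ell=\sum_{2g-2+n=\ell}\frac{f_{g,n}(z,\dots,z)}{(n-1)!}.
\end{equation}
Fix $p\in V$ and put
\[
f_{1,1}=\frac{W_{1,1}}{\Omega},\qquad
f_{0,3}=\frac1{\Omega(z_1)}\int_p^{z_2}\!\!\int_p^{z_3}W_{0,3}(z_1,\cdot\,,\cdot)+c(z_1),
\]
where $c$ is determined by $f_{1,1}(z)+\frac12f_{0,3}(z,z,z)=(u'+u^2)/h^2$. Formula \eqref{rec} now defines all the other $f_{g,n}$ explicitly. By induction they are holomorphic on $V^n$ and symmetric in $z_N$.

It remains to write each $f=f_{g,n}$ as $\p_1F$ with $F$ balanced. Choose $H$ on $V$ with $\p H(z)=nf(z,\dots,z)$. Take $F=H$ if $n=1$, and otherwise
\[
F=\frac1{n-1}\sum_{j\in N}\Big(H(z_j)+\int_{z_j}^{z_1}f(w,z_N)\,\Omega(w)\Big).
\]
Then $F$ is symmetric in $z_N$, with $\p_1F=f$ and $F(z,\dots,z)=H(z)$. Differentiating the last equation gives $f+(n-1)\p_2F=nf$ on the diagonal, so $F$ is balanced. Conditions \eqref{init} and \eqref{norm} hold by construction and \eqref{tau}.

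\smallskip
\emph{Step 2: the diagonal.} Take any system of free energies and any $\ell\ge1$. In \eqref{rec}, set all variables equal to $z$, divide by $(n-1)!$, and sum over $2g-2+n=\ell+1$. The left side becomes $\tau_{\ell+1}$. There are $(n-1)!/(|I|!\,|J|!)$ splittings of $N$ with given sizes, so the products contribute $\sum_{a+b=\ell}\tau_a\tau_b$.

The other terms are linear in the $f_{g,n}$ with $2g-2+n=\ell$. Fix such a pair $(g,n)$. By \eqref{k}, the equation of type $(g,n+1)$ contributes
\[
\frac{n}{n!}(\p_1+\lambda)f_{g,n}=\frac{(\p_1+\lambda)f_{g,n}}{(n-1)!}.
\]
If $n\ge2$, the equation of type $(g+1,n-1)$ contributes
\[
\frac{\p_2f_{g,n}}{(n-2)!}=\frac{(\p_2+\dots+\p_n)f_{g,n}}{(n-1)!},
\]
by symmetry in $z_N$. Since $\p_1+\dots+\p_n$ is the derivative along the diagonal, the linear terms add up to $\p\tau_\ell+\lambda\tau_\ell$. Multiplying by $\hbar^{\ell+1}$ and summing over $\ell$, we obtain
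\begin{equation}\label{Riccati}
\tau=\hbar\,(\tau_1+\p\tau+\tau^2+\lambda\tau).
\end{equation}

\smallskip
\emph{Step 3: substitution.} We have $\hbar\Psi'/\Psi=y+\hbar v$ with $v=u+h\tau$. By \eqref{local},
\[
\Psi^{-1}P\Psi=\hbar(y+\hbar v)'+(y+\hbar v)^2+a_1(y+\hbar v)+a_2
=-\hbar h^2\tau+\hbar^2(v'+v^2).
\]
Now $u'+u^2=h^2\tau_1$ by \eqref{norm}, and $h'+2hu=h'+2y'=-a_1'$. Hence
\[
v'+v^2=h^2(\tau_1+\p\tau+\tau^2)-a_1'\tau .
\]
Inserting this and using \eqref{Riccati} gives \eqref{identity}. The last assertion follows from $h^2=a_1^2-4a_2$.
\end{proof}

\subsection{The choice of coordinate}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
If $\tr\phi\not\equiv0$, let $\nabla$ be the connection (a) of Section~\ref{sect:Rees} with $\theta=\tr\phi$. If $\tr\phi\equiv0$, take (b), with $p_0$ not a branch point. Use the module $\TM_\nabla$ and the atlas of flat coordinates. In all these coordinates $a_1'=0$.

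Let $U_q$ be a disc so small that $U_q\setminus\{q\}$ contains no pole of $\phi$ or $\nabla$ and no zero of $\Delta$. Then (1) is clear, and (2) is Theorem~\ref{thm:main} with $\lambda=0$. Under the hypothesis of (3), $\nabla$ is holomorphic at $q$. After shrinking, $U_q$ therefore carries a flat coordinate centered at $q$. For the final assertion of the theorem, take $\lambda$ from \eqref{lambda}, and use (b) with $p_0$ not a branch point, whatever the trace.

It remains to prove (4). Suppose that $\tr\phi\not\equiv0$ has a zero or a pole at $q$, and let $x$ be centered at $q$. Then $a_1'\not\equiv0$. If $P\Psi=0$ with $\lambda=0$, then \eqref{identity} forces $\tau_1=0$, that is, $u'+u^2=0$. So $u=0$ or $u=1/(x-x_0)$, and $u$ is single-valued around $q$. On the other hand,
\[
u=-\frac{h'}{2h}-\frac{a_1'}{2h}.
\]
Continuation around the branch point $q$ replaces $h$ by $-h$. This fixes the first term and changes the sign of the second. Hence $a_1'\equiv0$, a contradiction.
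\end{proof}

\section{Classical equations and counterexamples}\label{sect:examples}

\subsection{The Hermite equation}

Let $a_1=x$ and $a_2=1$, and take the branch $y\sim-1/x$ at $x=\infty$. Then $h\sim-x$, $u\sim-x^{-3}$ and $\tau_1\sim3x^{-6}$. By \eqref{Riccati}, $\p S_3=\p\tau_1+\lambda\tau_1$. With $\lambda=-1/(x^2-4)$ this gives the WKB coefficient $S_3\sim\frac52x^{-6}$, whereas $\lambda=0$ gives $3x^{-6}$. So in the affine coordinate the Hermite equation requires the additional term.

In the parameter $t$ defined by $x=2(t^2+1)/(t^2-1)$, we have $\lambda=-(t^2-1)^2/(16t^2)$. In this form the term is already present in the differential recursion for the generalized Catalan numbers \cite{DMSS,MS}. Formula \eqref{lambda} extends it to all Higgs fields.

\subsection{A shifted Airy equation}\label{sub:charts}

On the trivial bundle over $\bP^1$, let
\[
\phi=\begin{bmatrix}0&1\\ x&-1\end{bmatrix}dx .
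\]
The spectral curve is $y^2+y-x=0$. It is branched at $\infty$, where $\tr\phi=-dx$ has a pole. So case (4) of Theorem~\ref{thm:intro} does occur.

The same example shows that no module has the generator \eqref{P} in every chart. At $\hbar=1$, the operators \eqref{P} formed in the coordinates $x$ and $1/x$ are, in terms of $x$,
\[
\frac{d^2}{dx^2}+\frac d{dx}-x
\qquad\text{and}\qquad
x^4\left(\frac{d^2}{dx^2}+\Big(1+\frac2x\Big)\frac d{dx}-x\right).
\]
If they presented isomorphic modules over $\bC^*$, their monodromies would be conjugate. The first has entire solutions. The second has a regular singular point at $0$ with exponents $0$ and $-1$, so trivial monodromy would give a Laurent series solution $x^{-1}+c_0+c_1x+\cdots$. But the operator in parentheses sends every such series to $-x^{-2}+O(x^{-1})$.

\subsection{Comparison with the integral recursion}

Part (1) below is the residue calculation of \cite[Theorem~4.7]{DM14} for a rational curve. It shows that our free energies are primitives of the $W_{g,n}$ for the three classical equations. Part (2) applies, for example, to every smooth spectral curve of a holomorphic Higgs bundle with $g(C)\ge2$.

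\begin{prop}\label{prop:W}
Suppose that $\Delta$ has at least one zero, and that all its zeros are simple. Let the $F_{g,n}$ satisfy \eqref{rec} and \eqref{init}, for any $\lambda$.
\begin{enumerate}
\item If $g(\TS)=0$, then $d_1\cdots d_nF_{g,n}=W_{g,n}$ whenever $2g-2+n>0$.
\item If $g(\TS)>0$, then $F_{1,2}$ is not symmetric, and $d_1d_2F_{1,2}\ne W_{1,2}$.
\end{enumerate}
\end{prop}

\begin{proof}
By the hypothesis, the zeros of $\Omega$ are double and lie at ramification points.

(1) Choose a global coordinate with $\sigma z=-z$, so that $\omega_z(z_1)=2z\,dz_1/(z_1^2-z^2)$. We prove the claim by induction, together with the statement that $W_{g,n}$ is odd under $\sigma^*$ in each variable. The form $W_{1,1}$ is odd because $\omega_z$ is. The form $W_{0,3}$ is odd because \eqref{TR} makes it a combination of $\prod_i dz_i/z_i^2$ and $\prod_i dz_i$.

For $2g-2+n\ge2$, oddness turns the bracket in \eqref{TR} into $-Q(z)$, where
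\begin{multline*}
Q(z)=\sum_{j\in N}d_j\omega_{z_j}(z)\,W_{g,n-1}(z,z_{N\setminus j})+W_{g-1,n+1}(z,z,z_N)\\
+\sum W_{g_1,|I|+1}(z,z_I)\,W_{g_2,|J|+1}(z,z_J),
\end{multline*}
and the last sum omits $W_{0,1}$ and $W_{0,2}$. The rational $1$-form $\omega_z(z_1)Q(z)/\Omega(z)$ in $z$ is $\sigma$-invariant. Outside $\supp\Omega$ it has poles only at $\pm z_1,\dots,\pm z_n$. The residue theorem gives
\[
W_{g,n}=\frac{Q(z_1)}{\Omega(z_1)}-\sum_{j\in N}d_j\left(\omega_{z_j}(z_1)\frac{W_{g,n-1}(z_j,z_{N\setminus j})}{\Omega(z_j)}\right).
\]
This is odd in each variable. By the induction hypothesis it is also the result of applying $\Omega(z_1)\,d_2\cdots d_n$ to the right side of \eqref{rec}. The last line of \eqref{rec} drops out, because its $j$-th term does not depend on $z_j$.

(2) The function $f=W_{1,1}/\Omega$ is meromorphic on $\TS$. It is not constant, since \eqref{TR} gives $W_{1,1}$ a pole of order $4$ at each zero of $\Omega$. By \eqref{rec},
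\[
G(z,w):=\p_1\p_2F_{1,2}(z,w)=\p_w\Big[k(z,w)\big(f(z)-f(w)\big)\Big]+\frac{W_{0,3}(z,z,w)}{\Omega(z)^2\,\Omega(w)} .
\]
For fixed $w$, this extends to a meromorphic function of $z\in\TS$. If $F_{1,2}$ were symmetric, or a primitive of $W_{1,2}$, then $G$ would also extend to a single-valued function of $w\in\TS$ for fixed $z$. But continuing $w$ around a loop $\gamma$ changes $G$ by
\[
-\frac{\p f(w)}{\Omega(z)}\oint_{\gamma-\sigma\gamma}W_{0,2}(\,\cdot\,,z).
\]
So all these periods would vanish, and every class $\gamma-\sigma\gamma$ would lie in the span of the $A$-cycles, which is isotropic.

These classes span the $(-1)$-eigenspace of $\sigma$ on $H_1(\TS,\mathbb Q)$. Its dimension $2g(\TS)-2g(C)$ is positive, by \eqref{genus} with $\delta\ge2$ and $g(\TS)>0$. The intersection form is nondegenerate on it, because $\sigma$ preserves that form. Hence it is not isotropic, a contradiction.
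\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} V.~Bouchard and B.~Eynard, \emph{Reconstructing WKB from topological recursion}, J. \'Ec. polytech. Math. \textbf{4} (2017), 845--908; arXiv:1606.04498.

\bibitem{DM14} O.~Dumitrescu and M.~Mulase, \emph{Quantum curves for Hitchin fibrations and the Eynard--Orantin theory}, Lett. Math. Phys. \textbf{104} (2014), 635--671; arXiv:1310.6022.

\bibitem{DM} O.~Dumitrescu and M.~Mulase, \emph{Quantization of spectral curves for meromorphic Higgs bundles through topological recursion}, arXiv:1411.1023 (2014). Statements and numbering refer to this preprint.

\bibitem{DMlect} O.~Dumitrescu and M.~Mulase, \emph{Lectures on the topological recursion for Higgs bundles and quantum curves}, arXiv:1509.09007.

\bibitem{DM21} O.~Dumitrescu and M.~Mulase, \emph{Interplay between opers, quantum curves, WKB analysis, and Higgs bundles}, SIGMA \textbf{17} (2021), 036; arXiv:1702.00511.

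\bibitem{DMSS} O.~Dumitrescu, M.~Mulase, B.~Safnuk and A.~Sorkin, \emph{The spectral curve of the Eynard--Orantin recursion via the Laplace transform}, Contemp. Math. \textbf{593} (2013), 263--315.

\bibitem{EG} B.~Eynard and E.~Garcia-Failde, \emph{From topological recursion to wave functions and PDEs quantizing hyperelliptic curves}, arXiv:1911.07795.

\bibitem{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal and N.~Orantin, \emph{Quantization of classical spectral curves via topological recursion}, arXiv:2106.04339.

\bibitem{EO} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem{Fay} J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem{GS} S.~Gukov and P.~Su\l kowski, \emph{A-polynomial, B-model, and quantization}, J. High Energy Phys. (2012), no.~2, 070.

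\bibitem{IKT} K.~Iwaki, T.~Koike and Y.~Takei, \emph{Voros coefficients for the hypergeometric differential equations and Eynard--Orantin's topological recursion, Part I: For the Weber equation}, arXiv:1805.10945.

\bibitem{MS} M.~Mulase and P.~Su\l kowski, \emph{Spectral curves and the Schr\"odinger equations for the Eynard--Orantin recursion}, arXiv:1210.3006.

\end{thebibliography}

\end{document}
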